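\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title[The largest cell of a simple arrangement]{The Largest Cell of a Simple Hyperplane Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simple arrangement of $n\ge 2d+1$ hyperplanes or pseudohyperplanes in real projective $d$-space, $d\geq 2$, has a cell with at least $2d+1$ facets. This was asked by Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in. For every such $n$ we also construct a simple hyperplane arrangement in which no cell has more than $13d$ facets. Consequences for projective images of point sets and for Radon partitions are given.
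\end{abstract}

\maketitle

\section{Introduction}

McMullen's problem asks for the largest number $\nu(d)$ such that any $\nu(d)$ points in general position in $\R^d$ can be put in convex position by a projective transformation. Larman \cite{La} proved that $\nu(d)\ge 2d+1$ for $d\geq 2$ and conjectured equality. The conjecture holds for $d\le 4$ (\cite{La}, \cite{FLS}), and Ram\'irez Alfons\'in \cite{RA} showed that $\nu(d)<2d+\lceil (d+1)/2\rceil$. Cordovil and da Silva \cite{CS} carried the problem and the lower bound over to oriented matroids.

Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in \cite{GMR} considered an arbitrary number of points. Let $H_0(n,d)$ be the largest integer $h$ such that every set of $n$ points in general position in $\R^d$ has a projective image whose convex hull has at least $h$ vertices. This number has a dual description. A simple arrangement of $n$ hyperplanes divides real projective space $\mathbb{P}^d$ into $d$-dimensional cells, called \emph{topes}, and the \emph{size} of a tope is its number of facets. Then
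\begin{equation}\label{minmax}
H_0(n,d)=\min_{\cA}\ \max_{T}\ \operatorname{size}(T),
\end{equation}
where $\cA$ runs over the simple arrangements of $n$ hyperplanes in $\mathbb{P}^d$ and $T$ over the topes of $\cA$. We write $\overline{H}_0(n,d)$ for the same minimum taken over simple arrangements of pseudohyperplanes.

Larman's theorem says that $H_0(2d+1,d)=2d+1$. It does not pass directly to larger $n$, because a new hyperplane can cut a large tope into two smaller ones. Averaging does not give the bound either, since the average size of a tope is less than $2d$. It is shown in \cite{GMR} that $H_0(n,2)=5$ for $n\ge5$ and $H_0(n,3)\le 7$ for $n\ge7$. For $d\ge4$ the upper bounds obtained there grow linearly with $n$, so they leave open whether $H_0(n,d)$ is bounded for fixed $d$. Question 2 in the concluding section of \cite{GMR} has two parts. For $d\ge2$ and $n\ge 2d+1$:
\begin{enumerate}
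\item[(a)] Does every simple arrangement of $n$ (pseudo)hyperplanes in $\mathbb{P}^d$ have a tope of size at least $2d+1$?
\item[(b)] Is there such an arrangement in which all topes have size at most $2d+1$?
\end{enumerate}
We answer (a) affirmatively, and we determine $H_0(n,d)$ up to an absolute constant factor.

\begin{thm}\label{main}
For all $d\ge2$ and all $n\ge 2d+1$,
$$2d+1\ \le\ \overline{H}_0(n,d)\ \le\ H_0(n,d)\ \le\ 13d.$$
\end{thm}

Thus (b) holds with $13d$ in place of $2d+1$. We do not decide (b) as stated for $d\ge4$. For hyperplanes, its case $n=2d+2$ is Larman's conjecture.

For the lower bound we look for a tope containing an edge and a vertex such that the $d+1$ hyperplanes meeting the edge are different from the $d$ hyperplanes through the vertex. If there is none, then vertices can be transported along every line of the arrangement, and the monodromy of this transport is a cyclic shift. It follows that a certain integer attached to an edge is constant along each line. On the other hand, we show that this integer strictly increases from one side of a triangle to another, which is absurd.

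For the upper bound we attach an arrangement to each binary word $w$ of length $n-1-d$. Its topes correspond to the words obtained from $w$ by inserting $d$ letters. A large tope forces some factor of $w$ to nearly match a shifted copy of itself, and we choose $w$ without such factors.

These arrangements realize Lawrence oriented matroids \cite{LW}, which are also the source of the upper bounds in \cite{RA} and \cite{GMR}. Our leftmost and rightmost embeddings of $w$ play the part of the top and bottom travels of those papers. The condition on $w$ is a binary variant of the self-matching property of the synchronization strings of Haeupler and Shahrasbi \cite{HS}.

Together with the bound $H_0(n,3)\le7$ of \cite{GMR}, Theorem \ref{main} settles dimension three exactly.

\begin{cor}\label{dim3}
For all $n\ge7$ we have $\overline{H}_0(n,3)=H_0(n,3)=7$.
\end{cor}

Section \ref{arr} recalls what we need about simple arrangements. Section \ref{thin} develops the transport along lines, and Section \ref{words} constructs the arrangement of a word. Theorem \ref{main} is proved in Section \ref{size}. Section \ref{app} translates it into statements about point sets.

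\subsection*{Conventions}
Throughout, $d\ge2$ and $n\ge 2d+1$. We work on the sphere $S^d$ covering $\mathbb{P}^d$, so each projective cell appears as an antipodal pair. For a set $S$ and an element $e$ we write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. Words are over the alphabet $\{+,-\}=\{\pm1\}$. A \emph{factor} of a word is a block of consecutive letters. A projective image of a set $P\subset\R^d$ is its image under an invertible projective transformation that sends no point of $P$ to infinity.

\section{Simple Arrangements}\label{arr}

This section fixes notation. The general reference is \cite{OM}.

\subsection*{Faces, circles and triangles}
A simple arrangement of $n$ pseudohyperplanes in $\mathbb{P}^d$ is described by a uniform oriented matroid of rank $d+1$ on a set $E$ with $n$ elements. Its \emph{faces} are the nonzero covectors $X\in\{+,0,-\}^E$. A simple hyperplane arrangement is given by vectors $a_e\in\R^{d+1}$, any $d+1$ of which are linearly independent. In that case the faces are the sign vectors $(\sgn\langle a_e,z\rangle)_{e\in E}$ with $z\neq0$.

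The \emph{zero set} $X^0=\{e: X_e=0\}$ of a face has at most $d$ elements. The face is a \emph{vertex}, an \emph{edge} or a \emph{tope} if $|X^0|$ is $d$, $d-1$ or $0$, respectively. We write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$. Two faces are \emph{conformal} if they have opposite nonzero signs at no element. An element $e$ is a \emph{wall} of a tope $T$ if $X_e=0$ for some face $X\le T$. The size of $T$ is its number of walls.

We use three standard facts, see \cite[Chapters 4--6]{OM}.
\begin{enumerate}
\item[(F1)] If $X$ is a face, then every sign vector $Y\ge X$ is a face. In particular, reversing the sign of a tope at a wall gives a tope.
\item[(F2)] Let $S\subset E$ with $|S|=d-1$, and put $m=n-d+1$. The faces that vanish on $S$ form a cycle $C_S$ with $2m$ vertices and $2m$ edges, which we call a \emph{circle}. Opposite faces of the cycle are negatives of each other. Each $e\notin S$ vanishes at exactly one pair of opposite vertices, and has constant and opposite signs on the two open half circles between them.
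\item[(F3)] (Levi \cite{Le}, see \cite[\S6.5]{OM}.) Let $U\subset E$ with $|U|=d-2$. Some face with zero set $U$ is a \emph{triangle}, that is, it has exactly three edges.
\end{enumerate}
A vertex of $C_S$ has zero set $S+e$, and we call $e$ its \emph{label} on $C_S$. The \emph{ends} of an edge of $C_S$ are the labels of its two vertices.

\subsection*{Point sets}
Let $P=\{p_e\}_{e\in E}\subset\R^d$ be in general position and put $a_e=(1,p_e)$. The denominator of a projective transformation is a linear form $z$, and the transformation is defined on $P$ exactly when $T=(\sgn\langle a_e,z\rangle)_e$ is a tope. The convex hull of the image is then a cross-section of the cone generated by the vectors $T_ea_e$. Its vertices are therefore the images of those $p_e$ for which $e$ is a wall of $T$. Every simple hyperplane arrangement comes from some $P$, after a linear change of coordinates and a rescaling of the $a_e$ by nonzero numbers. This gives (\ref{minmax}); see also \cite{CS} and \cite{GMR}.

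\section{Thin Edges}\label{thin}

Here we work in a fixed simple arrangement of pseudohyperplanes.

\subsection*{Pivoting}
Let $\eps$ be an edge with zero set $S$ and ends $a,b$. Let $\cV(\eps)$ be the set of vertices $y$ that are conformal to $\eps$ and satisfy $y^0\cap S=\emptyset$. There is no condition on which signs $y$ takes on $S$.

\begin{defn}
The edge $\eps$ is \emph{thin} if every $y\in\cV(\eps)$ vanishes at $a$ or at $b$.
\end{defn}

\begin{lem}\label{large}
An edge that is not thin lies in a tope of size at least $2d+1$.
\end{lem}

\begin{proof}
Let $y\in\cV(\eps)$ vanish at neither $a$ nor $b$. Let $T$ agree with $y$ on $S$ and with $\eps$ elsewhere. Then $T\ge\eps$ and $T\ge y$, and $T$ is a tope by (F1). The three disjoint sets $S$, $\{a,b\}$ and $y^0$ consist of walls of $T$. Together they have $(d-1)+2+d$ elements.
\end{proof}

\begin{lem}\label{pivot}
Suppose that $\eps$ is thin. Let $y\in\cV(\eps)$ vanish at $a$ but not at $b$, and put $Z=y^0-a$. Then there is $y'\in\cV(\eps)$ with zero set $Z+b$. It is joined to $y$ by an arc of $C_Z$ whose interior vertices all have labels in $S$.
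\end{lem}

\begin{proof}
Walk along $C_Z$ from $y$ in the direction in which $a$ has the sign $\eps_a$. Stop at the first vertex $y'$ whose label $f$ is not in $S$. A vertex with label $b$ occurs before $-y$, so $f\ne a$. No element outside $S$ has reversed its sign on the way. Hence $y'\in\cV(\eps)$. Its zero set $Z+f$ does not contain $a$, so by thinness it contains $b$. As $b\notin Z$, we get $f=b$.
\end{proof}

For a thin edge $\eps$ we put
$$\cZ(\eps)=\bigl\{\,y^0\setminus\{a,b\}\ :\ y\in\cV(\eps)\text{ vanishes at exactly one of }a,b\,\bigr\}.$$
By Lemma \ref{pivot}, if $Z\in\cZ(\eps)$ then both $Z+a$ and $Z+b$ are zero sets of vertices in $\cV(\eps)$. When $\cZ(\eps)\ne\emptyset$ we define the \emph{core} of $\eps$ as
$$K(\eps)=\bigcap_{Z\in\cZ(\eps)}Z.$$

\subsection*{Transport around a circle}
The pivots along consecutive edges can be composed.

\begin{prop}\label{transport}
Suppose that all edges of a circle $C_S$ are thin. Then $\cZ(\eps)\neq\emptyset$ for every edge $\eps$ of $C_S$, and $|K(\eps)|$ is the same for all these edges.
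\end{prop}

\begin{proof}
Number the vertices of $C_S$ consecutively as $v_t$, $t\in\Z$, so that $v_{t+m}=-v_t$. Identify $E\setminus S$ with $\Z/m$ so that $v_t$ has label $t$. Let $\eps_t$ be the edge from $v_t$ to $v_{t+1}$. Put
$$\cB_t=\{\,y^0\ :\ y\in\cV(\eps_t),\ t\in y^0\,\}.$$
The edges $\eps_{t-1}$ and $\eps_t$ differ only at the element $t$. So $\cB_t$ is unchanged if we replace $\eps_t$ by $\eps_{t-1}$ in its definition. Replacing $y$ by $-y$ shows that $\cB_{t+m}=\cB_t$. By Lemma \ref{pivot},
\begin{equation}\label{ZB}
\cZ(\eps_t)=\{\,B\setminus\{t\}\ :\ B\in\cB_t,\ t+1\notin B\,\}.
\end{equation}

We first check that $\cB_t\ne\emptyset$. Among the vertices that are conformal to $\eps_t$ and vanish at $t$, such as $v_t$, choose $y$ with $|y^0\cap S|$ minimal. Suppose that $s\in y^0\cap S$. Walk from $y$ along $C_{y^0-s}$, in either direction, to the first vertex whose label is not in $S$. There is one because $m>d-1$. This vertex is conformal to $\eps_t$, vanishes at $t$ and has fewer zeros in $S$, a contradiction. So $y^0\in\cB_t$.

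Let $\tau_t$ be the transposition of $t$ and $t+1$ in $\Z/m$, and let $B\in\cB_t$. If $t+1\in B$, then $\tau_t(B)=B$ belongs to $\cB_{t+1}$. If $t+1\notin B$, then $\tau_t(B)$ belongs to $\cB_{t+1}$ by Lemma \ref{pivot}. Thus $\tau_t$ maps $\cB_t$ injectively to $\cB_{t+1}$. By periodicity all these maps are bijections.

The composite $\pi=\tau_{t+m-2}\circ\cdots\circ\tau_{t+1}\circ\tau_t$ is the shift $j\mapsto j-1$ of $\Z/m$. Therefore
$$\pi(\cB_t)=\cB_{t+m-1}=\cB_{t-1},$$
and (\ref{ZB}) gives $\pi(\cZ(\eps_t))=\cZ(\eps_{t-1})$.

If one of the sets $\cZ(\eps_t)$ were empty, all of them would be. Then for every $t$, each $B\in\cB_t$ would contain $t+1$ and belong to $\cB_{t+1}$. By induction $B$ would contain all of $\Z/m$, whereas $|B|=d<m$. So the cores are defined, and $\pi(K(\eps_t))=K(\eps_{t-1})$.
\end{proof}

\subsection*{The corner of a triangle}
Let $Q$ be a triangle with zero set $U$. Its edges $\delta_1,\delta_2,\delta_3$ have zero sets $U+s_1$, $U+s_2$, $U+s_3$, and the ends of $\delta_i$ are the two elements $s_j$ with $j\ne i$. Let $\eta$ be the edge of $C_{U+s_3}$ that continues $\delta_3$ beyond its vertex with label $s_2$.

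\begin{prop}\label{corner}
Suppose that $\delta_1,\delta_2,\delta_3$ and $\eta$ are thin and that $\cZ(\delta_2)\ne\emptyset$. Then $\cZ(\eta)\neq\emptyset$ and $|K(\eta)|<|K(\delta_2)|$.
\end{prop}

\begin{proof}
Put $R=E\setminus(U\cup\{s_1,s_2,s_3\})$, so that $|R|=n-d-1\ge d$. Reorient the elements so that $Q$ is positive outside $U$. Then $\eta$ is negative at $s_2$ and positive on $R+s_1$. Three consecutive vertices of a circle have distinct labels, so the ends of $\eta$ are $s_2$ and an element $c\in R$.

Call a vertex $y$ \emph{outer} if $y^0\subset R$ and $y_e\ge0$ for all $e\in R$. We claim that
\begin{equation}\label{outer}
\text{an outer vertex is positive on at most one of } s_1,s_2,s_3.
\end{equation}
Indeed, let $\{i,j,k\}=\{1,2,3\}$. An outer vertex that is positive at $s_j$ and $s_k$ lies in $\cV(\delta_i)$ and vanishes at neither end of $\delta_i$. This contradicts the thinness of $\delta_i$.

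Let $Z\in\cZ(\delta_2)$, and note that $Z\subset R$. By Lemma \ref{pivot} there are $u,u'\in\cV(\delta_2)$ with zero sets $Z+s_1$ and $Z+s_3$, joined by a closed arc of $C_Z$ on which all elements of $R\setminus Z$ are positive. Here $u_{s_3}=+$ and $u'_{s_1}=+$.

Let $I$ be the maximal open arc of $C_Z$ that contains this arc and on which all elements of $R\setminus Z$ are positive. Since $|Z|=d-1<|R|$, the arc $I$ lies in an open half circle. Each $s_i$ therefore vanishes at most once on $I$, and it changes sign if it does vanish. The two endpoints of $I$ have labels in $R$ and are outer vertices. Call them $x$ and $y$, so that $x,u,u',y$ occur in this order.

The only zero of $s_1$ on $I$ is $u$, so $y_{s_1}=u'_{s_1}=+$. Likewise $x_{s_3}=u_{s_3}=+$. By (\ref{outer}), $s_2$ is negative at both $x$ and $y$. Hence it is negative on all of $I$, and in particular at $u$.

The vertices $u$ and $y$ are thus negative at $s_2$, nonnegative on $R+s_1$ and nonzero on $U+s_3$. So both lie in $\cV(\eta)$, and by the thinness of $\eta$ both vanish at $c$. For $u$ this says that
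$$c\in Z\qquad\text{and}\qquad (Z-c)+s_1\in\cZ(\eta).$$
For $y$ it says that $y^0-c\in\cZ(\eta)$, and this set does not contain $s_1$. It follows that $K(\eta)\subset Z-c$.

Since $Z\in\cZ(\delta_2)$ was arbitrary, we have $c\in K(\delta_2)$ and $K(\eta)\subset K(\delta_2)-c$.
\end{proof}

\section{The Arrangement of a Word}\label{words}

We now turn to the construction. Put $N=n-1$, and let $w=w_1\cdots w_{N-d}$ be a word. An \emph{embedding} of $w$ in a word $y=y_1\cdots y_N$ is a strictly increasing map $\mu:\{1,\dots,N-d\}\to\{1,\dots,N\}$ with $y_{\mu(k)}=w_k$ for all $k$.

\subsection*{Topes as supersequences}
Set $w_k=+1$ for indices $k$ outside $\{1,\dots,N-d\}$. For $0\le i\le d$ and $0\le t\le N$ let
$$A_{i,t}=\prod_{j=1}^{t}w_{j-i},\qquad a_t=\bigl(A_{i,t}\,q^{it}\bigr)_{0\le i\le d}\in\R^{d+1},$$
where $q$ is a real parameter. The determinant of any $d+1$ of these vectors is a polynomial in $q$. By the rearrangement inequality, its Leibniz expansion has a unique term of highest degree. We may therefore fix $q\ge9$ so large that all these determinants are nonzero. The vectors $a_0,\dots,a_N$ then define a simple arrangement $\cA(w)$ of $n$ hyperplanes.

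For $x=(x_0,\dots,x_N)\in\{\pm1\}^{n}$, let $Dx$ be the word of length $N$ whose $t$-th letter is $x_{t-1}x_t$.

\begin{prop}\label{topes}
A sign vector $x\in\{\pm1\}^n$ is a tope of $\cA(w)$ if and only if $w$ has an embedding in $Dx$.
\end{prop}

\begin{proof}
Suppose that there is an embedding, and let $t_1<\dots<t_d$ be the positions that it omits. Put $r(t)=\#\{k:t_k\le t\}$. If $t\geq1$ is not omitted and $i=r(t)$, then $r(t-1)=i$ and
$$x_{t-1}x_t=w_{t-i}=A_{i,t-1}A_{i,t}.$$
So $x_tA_{i,t}$ has a constant value $\sigma_i$ on the interval $\{t:r(t)=i\}$. Define $z\in\R^{d+1}$ by
$$z_i=\sigma_i\,q^{\,i/2-(t_1+\cdots+t_i)}.$$
In the sum $\langle a_t,z\rangle=\sum_iA_{i,t}q^{it}z_i$, the ratio of the absolute values of the terms $i$ and $i-1$ is $q^{t-t_i+1/2}$. This is at least $3$ for $i\le r(t)$ and at most $1/3$ for $i>r(t)$. Hence the term $i=r(t)$ exceeds all the others together in absolute value. Its sign is $x_t$, so $x$ is a tope.

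For the converse we count. Let $c(N,\ell)$ be the number of words of length $N$ in which a given word of length $\ell$ embeds. It is well known (see \cite{CSa}) that
$$c(N,\ell)=\sum_{j\ge\ell}\binom Nj,$$
whatever the given word. Indeed, this is clear for $\ell=0$ and for $\ell>N$, and comparing first letters gives $c(N,\ell)=c(N-1,\ell-1)+c(N-1,\ell)$. Since $D$ is two-to-one, we have found $2\sum_{j\le d}\binom{n-1}{j}$ topes. This is the number of regions formed by $n$ linear hyperplanes in general position in $\R^{d+1}$, so there are no others.
\end{proof}

\begin{example}
If all letters of $w$ are $+$, the topes are the sign vectors with at most $d$ sign changes. This is the cyclic arrangement, and its constant tope has all $n$ elements as walls. So the size of the largest tope depends strongly on $w$, although the number of topes does not.
\end{example}

\subsection*{Repetitive words}
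The next definition isolates the property of the constant word that we have to avoid.

\begin{defn}
Let $p\ge1$. A word $u=u_1\cdots u_\ell$ is \emph{$p$-repetitive} if there are indices $i_1<\dots<i_s$ and $j_1<\dots<j_s$ with $s\ge\ell-p$ such that
$$i_h<j_h\quad\text{and}\quad u_{i_h}=u_{j_h}\qquad\text{for all }h.$$
A word is \emph{admissible} if, for every $p\ge1$, all its $p$-repetitive factors have length less than $12p$.
\end{defn}

We prove existence by the counting method for forbidden factors, as in \cite{Mi} and \cite{Ro}.

\begin{prop}\label{exist}
There are admissible words of every length.
\end{prop}

\begin{proof}
Deleting the last letter of a $p$-repetitive word destroys at most one pair $(i_h,j_h)$, so the result is again $p$-repetitive. It therefore suffices to avoid, for every $p\ge1$, the $p$-repetitive factors of length exactly $12p$.

Let $f_p$ be the number of $p$-repetitive words of length $12p$. For such a word we may assume that $s=11p$. The $p$ positions that are not of the form $i_h$ include the last one. The $p$ positions that are not of the form $j_h$ include the first one. These two sets of positions, together with the letters on the second set, determine the word from left to right. Hence
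$$f_p\le 2^p\binom{12p-1}{p-1}^2=\frac{2^p}{144}\binom{12p}{p}^2\le\frac{\bigl(2(12e)^2\bigr)^p}{144}\le\frac{2130^p}{144}.$$

Let $c_L$ be the number of admissible words of length $L$, so that $c_0=1$. Put $\beta=1.95$. We show by induction that $c_{L+1}\ge\beta c_L$. Append a letter to an admissible word of length $L$. If the result is not admissible, then for some $p$ it consists of an admissible word of length $L+1-12p$ followed by a $p$-repetitive word of length $12p$. The induction hypothesis gives $c_{L+1-12p}\le\beta^{1-12p}c_L$. Since $\beta^{12}>3000$, we obtain
$$c_{L+1}\ \ge\ 2c_L-\beta c_L\sum_{p\ge1}f_p\,\beta^{-12p}\ \ge\ \Bigl(2-\frac{\beta}{144}\sum_{p\ge1}0.71^p\Bigr)c_L.$$
The last sum is less than $2.5$, so the expression in parentheses is greater than $1.96$. This completes the induction.
\end{proof}

\section{The Size of the Largest Tope}\label{size}

We treat the two bounds in turn.

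\subsection{The lower bound}
The argument also tells us where a large tope can be found.

\begin{prop}\label{lower}
In a simple arrangement of $n\geq 2d+1$ pseudohyperplanes in $\mathbb{P}^d$, let $U$ be any set of $d-2$ elements. Then some edge that vanishes on $U$ lies in a tope of size at least $2d+1$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{large}, all edges that vanish on $U$ are thin. By (F3) there is a triangle with zero set $U$, and we use the notation of Proposition \ref{corner}. By Proposition \ref{transport}, the cores of the edges of $C_{U+s_i}$ are defined and have a common cardinality $\kappa_i$. The edge $\eta$ lies on $C_{U+s_3}$ and the edge $\delta_2$ lies on $C_{U+s_2}$. So Proposition \ref{corner} gives $\kappa_3<\kappa_2$. Exchanging the roles of $s_2$ and $s_3$ gives $\kappa_2<\kappa_3$, a contradiction.
\end{proof}

\begin{rmk}
The proof does not use Larman's theorem. It recovers that theorem, and its extension in \cite{CS}, as the case $n=2d+1$.
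\end{rmk}

\subsection{The upper bound}
Let $x$ be a tope of $\cA(w)$ and put $y=Dx$. By Proposition \ref{topes}, $w$ embeds in $y$. The pointwise minimum and maximum of two embeddings are embeddings. So there are a leftmost embedding $\lambda$ and a rightmost embedding $\rho$, with $\lambda\le\mu\le\rho$ for every embedding $\mu$.

We extend all embeddings by $\mu(0)=0$ and $\mu(N-d+1)=N+1$. A position $t\in\{0,\dots,N+1\}$ is \emph{forced} if $\lambda(k)=\rho(k)=t$ for some $k$. In particular $0$ and $N+1$ are forced.

\begin{lem}\label{forced}
Let $0\le t\le N$. If the positions $t$ and $t+1$ are both forced, then $t$ is not a wall of $x$.
\end{lem}

\begin{proof}
We have $\lambda(k)=\rho(k)=t$ and $\lambda(k+1)=\rho(k+1)=t+1$ for some $k$. Reversing $x_t$ turns $y$ into a word $y'$, which differs from $y$ exactly at the positions in the nonempty set $\{t,t+1\}\cap\{1,\dots,N\}$. If $t$ is a wall, then by (F1) and Proposition \ref{topes} there is an embedding $\mu$ of $w$ in $y'$.

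If $\mu(k)<t$, then $\mu(1),\dots,\mu(k),\lambda(k+1),\dots,\lambda(N-d)$ is an embedding in $y$, which contradicts the minimality of $\lambda$. So $\mu(k)\ge t$. In the same way $\mu(k+1)\le t+1$. Hence $\mu(k)=t$ and $\mu(k+1)=t+1$. But then $y'$ agrees with $y$ at the positions where they were supposed to differ.
\end{proof}

\begin{prop}\label{upper}
If $w$ is admissible, then every tope of $\cA(w)$ has size at most $13d$.
\end{prop}

\begin{proof}
Let $x,y,\lambda,\rho$ be as above. Consider two successive forced positions $t'=\lambda(k')$ and $t''=\lambda(k'')$ with $t''>t'+1$. We call such a pair a \emph{gap}. Let $u$ be the factor of $w$ with indices strictly between $k'$ and $k''$, and let $\ell\geq 0$ be its length. Write $\ell+p$ for the number of positions strictly between $t'$ and $t''$.

We have $p\ge1$, since otherwise these positions would be forced. The number $p$ counts the positions in the gap that are omitted by $\lambda$. So the numbers $p$ of all gaps add up to $d$.

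The embeddings $\lambda$ and $\rho$ each occupy $\ell$ of the $\ell+p$ positions in the gap, so they share at least $\ell-p$ of them. A shared position has the form $\rho(i)=\lambda(j)$ with $k'<i,j<k''$, and then $w_i=w_j$. No position in the gap is forced, so $\lambda(i)<\rho(i)=\lambda(j)$ and hence $i<j$. Listing the shared positions from left to right shows that $u$ is $p$-repetitive. As $w$ is admissible, $\ell\le 12p-1$.

By Lemma \ref{forced}, every wall $t$ of $x$ satisfies $t'\le t<t''$ for some gap. A gap therefore accounts for at most $\ell+p+1\le13p$ walls. Summing over all gaps gives at most $13d$ walls.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first inequality follows from Proposition \ref{lower}. The second holds because hyperplane arrangements are arrangements of pseudohyperplanes. For the third, choose an admissible word $w$ of length $n-1-d$ by Proposition \ref{exist}, and apply Proposition \ref{upper} to $\cA(w)$. \qed

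\section{Applications}\label{app}

We record what the theorem gives for the related quantities studied in \cite{GMR}.

For $t\ge0$ let $n(t,d)$ be the largest $n$ such that every set of $n$ points in general position in $\R^d$ has a projective image with at most $t$ points in the interior of its convex hull. Thus $n(0,d)=\nu(d)$.

\begin{cor}
For all $d\ge2$ and $t\ge0$ we have $t+2d+1\le n(t,d)\le t+13d$.
\end{cor}

\begin{proof}
The condition on $n$ is $n-H_0(n,d)\le t$. By Theorem \ref{main} it holds for $n=t+2d+1$ and fails for $n>t+13d$.
\end{proof}

Define $H_k(n,d)$ like $H_0(n,d)$, with the $k$-dimensional faces of the convex hull in place of its vertices.

\begin{cor}
For $0\le k\le d-1$ we have $H_k(n,d)\le\binom{13d}{k+1}$, independently of $n$. For $n\ge7$ we have $H_1(n,3)=15$ and $H_2(n,3)=10$.
\end{cor}

\begin{proof}
All the convex hulls are simplicial, so the first claim follows from Theorem \ref{main}. A simplicial $3$-polytope with $v$ vertices has $3v-6$ edges and $2v-4$ facets. So the second claim follows from Corollary \ref{dim3}.
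\end{proof}

A \emph{Radon partition} of a finite point set $P$ is a partition $P=P_+\sqcup P_-$ with $\conv(P_+)\cap\conv(P_-)\neq\emptyset$. Call a point \emph{dispensable} if the two convex hulls still meet after that point is removed.

\begin{cor}
Every set of $n\ge2d+1$ points in general position in $\R^{n-d-2}$ has a Radon partition with at least $2d+1$ dispensable points. There is such a set in which no Radon partition has more than $13d$ dispensable points.
\end{cor}

\begin{proof}
The affine dependencies of $P$ form a subspace of $\R^n$ of dimension $d+1$, and the coordinate hyperplanes cut out a simple arrangement in it. By (F1), its topes are the Radon partitions of $P$. The walls of a tope are the dispensable points. Theorem \ref{main} gives the first claim.

For the second claim, take the vectors $a_t$ of an arrangement $\cA(w)$ with $w$ admissible. They are in general position and $n\ge d+2$, so they satisfy a linear relation with no zero coefficient. After rescaling we may assume that $\sum_ta_t=0$. By Gale duality, $\{(\langle a_t,z\rangle)_t: z\in\R^{d+1}\}$ is then the space of affine dependencies of $n$ points in general position in $\R^{n-d-2}$. Proposition \ref{upper} applies to this set.
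\end{proof}

The constant $13$ comes from the estimate in Proposition \ref{exist}, and we have not tried to optimize it.

\medskip
\noindent\textbf{Question:} What is the smallest constant $C$ such that $H_0(n,d)\le (C+o(1))\,d$ as $d\to\infty$, uniformly in $n$? By Theorem \ref{main}, $2\le C\le 13$.

\end{document}
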